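# A one-table proof of the comparison theorem for multi-channel Bayesian persuasion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babichenko, Talgam-Cohen, Xu and Zabarnyi showed that one communication structure is always at least as good for the sender as another exactly when each of its information-dominating pairs is also one of the other's. We give a short, self-contained proof. The sender draws one uniformly random table whose row sums are the receivers' old observations, and sends its columns on the channels. Secrecy follows from a single translation. The proof covers continuous states and signals, arbitrary sender objectives, and externalities. It also settles the case of receivers with no channel, where the original statement needs a correction.

## 1. The theorem

We use the model of [1]. There are $k$ receivers and $n$ channels. A *communication structure* is a list $A=(A_1,\dots,A_k)$, where $A_i\subseteq[n]$ is the set of channels that receiver $i$ observes. Its set of *information-dominating pairs* is
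$$S_A=\{(r,i): r\ne i,\ A_i\subseteq A_r\}.$$

A state $\omega$ is drawn from a common prior on a Borel set $\Omega\subseteq[0,1]^d$. A *scheme* is a Markov kernel that, given $\omega$, draws signals $s=(s_1,\dots,s_n)\in[0,1)^n$. The *view* of receiver $i$ is $(s_j)_{j\in A_i}$. A channel may equally carry a finite list of numbers in $[0,1)$, since interleaving digits codes such a list as one number. Throughout, "function" means Borel function.

Receiver $i$'s first-order belief $b_i^1$ is the conditional law of $\omega$ given his view. His $m$-th order belief $b_i^m$ is the conditional law of $(\omega,b^1,\dots,b^{m-1})$ given his view, where $b^l=(b^l_1,\dots,b^l_k)$. These beliefs make up his type in the universal type space [10]. For a given prior, let $\mathcal P_A$ be the set of laws of $(\omega,b^1,b^2,\dots)$ that schemes induce under $A$.

After seeing their signals, the receivers play a game, possibly with externalities. An *instance* specifies the prior, the game, the sender's utility and an equilibrium selection rule. The model assumes that the selected outcome depends on the scheme only through the induced law $P\in\mathcal P_A$. The sender's expected utility is therefore some $u(P)$, and her value is
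$$V(A)=\sup_{P\in\mathcal P_A}u(P).$$
Write $A\preceq B$ if $V(A)\le V(B)$ in every instance.

The main text of [1] keeps only first-order beliefs, and its Appendix C keeps all orders. The proof below applies to both versions.

**Theorem** ([1, Theorem 7 and Proposition 8]). *Let $A$ and $B$ be communication structures with every $B_i$ nonempty. The following are equivalent.*

- **(a)** *$S_B\subseteq S_A$. That is, $B_i\subseteq B_r$ implies $A_i\subseteq A_r$.*
- **(b)** *$\mathcal P_A\subseteq\mathcal P_B$ for every prior.*
- **(c)** *$A\preceq B$.*

*If some $B_i$ are empty, the equivalence holds once (a) also requires $A_i=\emptyset$ for those $i$.*

The last sentence is not in [1], whose proof tacitly assumes that each receiver has a channel. Some such clause is necessary. For $k=n=1$, $A_1=\{1\}$ and $B_1=\emptyset$, we have $S_A=S_B=\emptyset$, yet only $A$ lets the sender say anything.

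## 2. Previous proofs and what is new

**The proof in [1].** It labels posteriors by real numbers and proves three encryption lemmas (Lemmas 19–21). These use two protocols. One masks a message with a sum of keys, one for each unintended listener, and routes each key around that listener. The other re-encrypts a channel separately for each intended listener. The proof then merges receivers who have identical channels and inducts on the number of receivers, removing an undominated one at each step. Externalities are treated in a further appendix.

This is the only proof I know of the theorem in the generality above. Recent papers that use the theorem [4, 5] cite [1] for it.

**Galperti and Perego.** They obtained an analogous result earlier, for information seeded in a directed network [2]; see also their published paper [3]. The use of secret sharing in this problem is due to them and, independently, to [1]. As I recall their argument, it works with finite signal sets, enlarges the network, and uses secret sharing to turn agents into seeds one at a time. I have not compared it line by line with the proof below.

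**What is new.** The contribution is the proof, which makes two changes.

1. *The sender shares the old views themselves, all at once.* Each receiver's whole old view is split among his new channels, with no regard to who else is listening. By (a), anyone who can reassemble it knew it already. This removes the labelling of beliefs, the routing of keys, the re-encryption, the merging of receivers and the induction on receivers.
2. *Secrecy is checked by one translation of the whole table.* We never list the shares a receiver sees or verify their joint independence. The resulting identity, (1) below, concerns the entire old signal, so it also handles higher-order beliefs.

The ingredients are classical. Secret sharing goes back to Shamir [6] and Blakley [7]. Each row of our table is the usual additive sharing, and using an independent additive sharing for each authorized set appears in Benaloh and Leichter [8]. That individually uninformative noise preserves belief hierarchies is also known; see Liu [9]. We invoke none of these results. We use only translation invariance of the uniform distribution and basic properties of conditional expectation.

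## 3. Proof

### (a) implies (b)

Fix a scheme for $A$, with signals $s$. Regard $G=[0,1)^n$ as a group under coordinatewise addition mod 1. Record receiver $i$'s old view as the element $x_i\in G$ obtained from $s$ by setting the coordinates outside $A_i$ to zero. If $A_i\subseteq A_r$, then $x_i$ is a function of $x_r$.

A *table* has a cell in row $i$ and column $j$ whenever $j\in B_i$, and each cell holds an element of $G$. The tables with all row sums zero form a group $H$. It is a torus, since all but one of the entries in each row are free. The tables with given row sums form a coset of $H$. The uniform distribution on a coset is that of $H$ translated by a member of the coset. By translation invariance, it does not matter which member.

> **The scheme for $B$.** Draw $s$ as before, but do not send it. Draw a table $Y$ uniformly among those with row sums $x_1,\dots,x_k$. Send column $j$ of $Y$ on channel $j$.

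Fix a receiver $r$. His new view $W_r$ consists of the columns in $B_r$. These contain all of row $r$, so **$W_r$ determines $x_r$**.

To see that he learns nothing more, fix one cell in each row, outside the columns $B_r$ whenever possible. Let $Q$ be the table with $x_i$ in the chosen cell of row $i$, for each $i$, and zeros elsewhere. It has the same row sums as $Y$. So, given $(\omega,s)$, the table $Z=Y-Q$ is uniform on $H$. Hence **$Z$ is independent of $(\omega,s)$**. (The description $Y=Q+Z$ also shows that the new scheme is a Markov kernel.)

If $x_i$ was placed in a column that $r$ sees, then $B_i\subseteq B_r$. By (a), $A_i\subseteq A_r$, so $x_i$ is a function of $x_r$. Thus every entry of $Q$ in the columns $B_r$ is a function of $x_r$. Since $Y=Q+Z$, it follows that **$(x_r,Z)$ determines $W_r$**.

For any bounded function $g=g(\omega,s)$, the three bold statements, in reverse order, give
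$$
\mathbb E[g\mid W_r]
=\mathbb E\big[\,\mathbb E[g\mid x_r,Z]\,\big|\,W_r\big]
=\mathbb E\big[\,\mathbb E[g\mid x_r]\,\big|\,W_r\big]
=\mathbb E[g\mid x_r].
$$
Countably many such $g$ determine a law. So for every $r$, almost surely,
$$
\operatorname{Law}(\omega,s\mid W_r)=\operatorname{Law}(\omega,s\mid x_r).\tag{1}
$$

In particular, the old and new first-order beliefs agree almost surely. Suppose the beliefs of all orders below $m$ agree. The old beliefs are functions of $s$, so $(\omega,b^1,\dots,b^{m-1})$ is almost surely the same function of $(\omega,s)$ in both schemes. By (1), the beliefs of order $m$ agree too. The two schemes therefore induce the same law of $(\omega,b^1,b^2,\dots)$.

### (b) implies (c)

A supremum over a larger set is at least as large, whatever $u$ is.

### (c) implies (a)

Suppose $B_i\subseteq B_r$, but some channel $j$ lies in $A_i\setminus A_r$. Let $\omega$ be a fair bit. Each receiver $\ell$ chooses $a_\ell\in[0,1]$ and gets $u_\ell=-(a_\ell-\omega)^2$. His unique optimal action is his posterior mean, so there is no equilibrium to select. Give the sender the utility $u_i-u_r$.

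Under $B$, receiver $r$ could copy $i$'s action. Hence $\mathbb E u_r\ge\mathbb E u_i$ for every scheme, and $V(B)\le0$.

Under $A$, reveal $\omega$ on channel $j$ and send constants elsewhere. Then $u_i=0$ and $u_r=-1/4$. Hence $V(A)\ge1/4$, and (c) fails.

### Receivers with no channel

If $B_i=A_i=\emptyset$, then $x_i=0$, and row $i$ is empty and has sum $0$. Skip this row when forming $Q$; the argument is otherwise unchanged.

If $B_i=\emptyset\ne A_i$, use the game above with sender utility $u_i$. Then $V(B)=-1/4<0=V(A)$, and (c) fails. ∎

## 4. Remarks

These are not needed for the theorem.

**An example.** Take $B_1=\{1,2\}$, $B_2=\{2,3\}$ and $B_3=\{2\}$. For $r=1$ the decomposition $Y=Q+Z$ reads
$$
Y=\begin{pmatrix}x_1&0&\cdot\\ \cdot&0&x_2\\ \cdot&x_3&\cdot\end{pmatrix}
+\begin{pmatrix}z&-z&\cdot\\ \cdot&z'&-z'\\ \cdot&0&\cdot\end{pmatrix},
$$
where $z,z'$ are independent and uniform, and dots mark absent cells. Receiver 1 sees the first two columns. He learns $x_1$, the noise, and $x_3$, which by (a) is already a function of $x_1$.

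**Equilibria carry over.** Take a game with bounded measurable payoffs and any Bayes–Nash equilibrium under the old scheme. Under the new scheme, let each receiver sum his row and then play as before. Against these strategies, the expected payoff to $r$ from each action depends only on his conditional law of $(\omega,s)$. By (1) that law is unchanged, so his old actions remain optimal. We obtain an equilibrium with the same joint law of state and actions.

Thus (a) and (c) remain equivalent if the sender may choose any equilibrium, including one that depends on signals other than through beliefs.

**Finite signals stay finite.** Suppose each old view takes at most $q$ values and each $B_i$ is nonempty. Label the views by elements of $\mathbb Z_q$ and run the same proof with $G=\mathbb Z_q$. Each channel then carries one element of $\mathbb Z_q$ per receiver who observes it. The conversion uses $\sum_i(|B_i|-1)$ independent uniform elements of $\mathbb Z_q$, and it does not depend on the prior or the utilities.

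**Secret sharing cannot be avoided.** Let $m\ge2$, and number both receivers and channels $0,\dots,m$. Put
$$A_0=\{0,\dots,m\},\quad B_0=[m],\qquad A_i=\{i\},\quad B_i=[m]\setminus\{i\}\quad(i\in[m]).$$
Condition (a) holds. Under $A$, reveal $\omega$ on channel $0$ and send constants elsewhere. Then (b) yields $m$ signals that together determine $\omega$, while any $m-1$ of them are independent of it. So every proof of the theorem establishes the existence of $m$-out-of-$m$ secret sharing. The construction above consists of one such sharing per receiver and nothing else.
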